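# Genus-one correlation functions of quasi-lisse vertex superalgebras: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Hao Li's *Quasi-lisse vertex (super)algebras* asserts that traces of products of twisted intertwining operators satisfy differential equations and converge. It assumes a Poisson finiteness condition and a conjectural duality property. We show that the printed statement is false in two respects, and give a short proof of the corrected statement that needs no duality. The proof rests on one cyclic system of linear equations and one majorant inequality. The same method proves Li's genus-zero theorem.

## 1. Statement

### Setting

Write $\mathbf e(x)=e^{2\pi\mathrm ix}$, $q=\mathbf e(\tau)$, $y=\mathbf e(s)$ and $z_{ij}=z_i-z_j$. We fix the following data.

- $V$ is a $\frac12\mathbb Z$-graded vertex operator superalgebra, and $g$ is an automorphism of order $T$. Put $N=2T$.
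- $h\in V$ is even, $g$-fixed and primary of weight $1$, with $h_{(0)}h=0$. The operator $h_{(0)}$ is diagonalizable on $V$ with real eigenvalues, called *charges*. We allow $h=0$.
- $W_1,\dots,W_n$ are weak $V$-modules, and $\tilde W_1,\dots,\tilde W_n=\tilde W_0$ are weak $g$-twisted modules. On these and on $V$, $L_0$ is diagonalizable and the real parts of the weights are bounded below. Weight spaces may be infinite-dimensional.
- $\tilde W_n$ is a sum of finite-dimensional joint eigenspaces of $L_0$ and $h_{(0)}$. Its charges are real and bounded below on each weight space.
- $\mathcal Y_i$ is a parity-preserving intertwining operator of type $\binom{\tilde W_{i-1}}{W_i\ \tilde W_i}$.

The grading assumptions are used implicitly in [Li]. The lower bound on charges is not stated there, but without it the character of $\tilde W_n$ diverges whenever $|y|<1$.

Let $\mathcal U(\eta)=(2\pi\mathrm i\eta)^{L_0}e^{-L_+(A)}$ be Huang's change-of-coordinate operator [H2, §1], and put $X_i(w_i)=\mathcal Y_i(\mathcal U(\mathbf e(z_i))w_i,\mathbf e(z_i))$. For $w=w_1\otimes\dots\otimes w_n$ in $W=W_1\otimes\dots\otimes W_n$, define the formal series
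$$F(w)=\operatorname{tr}_{\tilde W_n}X_1(w_1)\cdots X_n(w_n)K,\qquad K=y^{h_{(0)}}q^{L_0-c/24}.$$
Here $\operatorname{tr}$ may be either the trace or the supertrace.

Let $u^{(i)}_{(m)}$ denote $u_{(m)}$ acting on the $i$th factor of $W$, with the Koszul sign. Put $R_{W_i}=W_i/C_2(W_i)$. Then
$$M=R_{W_1}\otimes_{R_V}\dots\otimes_{R_V}R_{W_n}$$
is the quotient of $W$ by the images of all $u^{(j)}_{(-2)}$ and $u^{(j)}_{(-1)}-u^{(l)}_{(-1)}$. A vector $u\in V$ acts on $M$ by the product $u^{(j)}_{(-1)}$ and by the bracket $\{u,\cdot\}=\sum_iu^{(i)}_{(0)}$.

Suppose $u\in V$ has definite weight and parity, has charge $\lambda$, and satisfies $gu=\mathbf e(-r/T)u$. Its *type* is $(\rho,\lambda,\nu)$, where $\rho\in[0,1)$ is $r/T-\operatorname{wt}u$ modulo $1$. We set $\nu=\frac12$ if $u$ is odd and $\operatorname{tr}$ is the ordinary trace, and $\nu=0$ otherwise. Call $u$ *neutral* if its type is $(0,0,0)$. Let $V^\circ$ and $V^\times$ be the spans of the neutral and the non-neutral vectors.

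### The theorem

For a finite set $\Sigma$ of non-neutral types, let $A^0$ be the algebra generated by:

- $G_4$, $G_6$, $\wp(z_{ij})$, $\wp'(z_{ij})$, of weights $4,6,2,3$;
- for each type in $\Sigma$, the twisted Weierstrass functions $P(z_{ij})$, $P'(z_{ij})$ and the twisted Eisenstein series $p_m$ of §2, of weights $1,2,m$.

Let $E(\xi)=\zeta(\xi)-G_2\xi$, where $\zeta$ is the Weierstrass zeta function. Put $A=A^0[G_2,E(z_{ij})]$, the new generators having weights $2$ and $1$. Write $A_d$ for the span of the monomials of weight $d$, and likewise $A^0_d$. These algebras lie in Li's ring $R'$, where $G_2$ and $E$ come from the trivial multipliers $(\theta,\phi)=(1,1)$. Finally, set
$$\mathcal O_j(\alpha)=2\pi\mathrm i\,\partial_\tau+\alpha G_2-\sum_{i\ne j}E(z_{ij})\partial_{z_i}.$$
This agrees with Li's $\mathcal O_j^h(\alpha)$ on series killed by $\sum_i\partial_{z_i}$, as all our series are.

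**Theorem A.** *Assume*
$$\dim M/\big(\{V^\circ,M\}+V^\times M\big)<\infty.\tag{F}$$
*For every homogeneous $w\in W$ there is a finite set $\Sigma$ of non-neutral types with the following properties. Let $\Lambda$ be the set of nonzero charges occurring in $\Sigma$.*

*(a) For all large $m$ and all $j$, the series $F=F(w)$ satisfies*
$$\partial_{z_j}^mF+\sum_{p=1}^ma_{p,j}\,\partial_{z_j}^{m-p}F=0,\qquad a_{p,j}\in A^0_p,\tag{1}$$
$$\mathcal O_j^{[m]}F+\sum_{p=1}^mb_{p,j}\,\mathcal O_j^{[m-p]}F=0,\qquad b_{p,j}\in A^0_{2p},\tag{2}$$
$$(y\partial_y)^mF+\sum_{p=1}^mc_p\,(y\partial_y)^{m-p}F=0,\qquad c_p\in A_p,\tag{3}$$
*where $\mathcal O_j^{[k]}=\mathcal O_j(\operatorname{wt}w+2k-2)\cdots\mathcal O_j(\operatorname{wt}w+2)\,\mathcal O_j(\operatorname{wt}w)$. The set $\Sigma$ and the coefficients do not depend on the $\tilde W_i$ or the $\mathcal Y_i$.*

*(b) $F(w)$ converges absolutely on the domain $\Omega$ defined by*
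$$\operatorname{Im}z_1<\dots<\operatorname{Im}z_n<\operatorname{Im}(z_1+\tau),\qquad \operatorname{Im}s>0,\qquad N|\lambda|\operatorname{Im}s<\operatorname{Im}\tau\quad(\lambda\in\Lambda).$$
*It extends to a multivalued analytic function on the domain $\mathcal X$ defined by*
$$\operatorname{Im}\tau>0,\qquad z_{ij}\notin\mathbb Z+\mathbb Z\tau\quad(i\neq j),\qquad N\lambda s\notin\mathbb Z+\mathbb Z\tau\quad(\lambda\in\Lambda).$$

### Relation to the printed statement

Li's Theorem 1.2 assumes the duality property and
$$\dim M/\{(R_V)^g,M\}<\infty.\tag{H}$$
It claims (1)–(3), convergence and continuation for all $0<|y|<1$. **That statement is false, so it cannot be proved verbatim.** In §7 we show that $s$ must be restricted, and that under (H) the series can diverge everywhere and the equations can fail.

Theorem A repairs these two points.

- If every $g$-fixed vector is neutral, then (H) implies (F).
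- If $h_{(0)}=0$ on $V$, then $\Lambda=\emptyset$ and our domains contain the printed ones.
- Condition (F) holds for every quasi-lisse $V$ and all finitely strongly generated $W_i$, for every $g$ and $h$ (§6). This is Li's main application, stated there for $g=1$.

### Previous work and what is new

Under $C_2$-cofiniteness, such results are due to Zhu [Z], Dong–Li–Mason [DLM] for twisted modules, Miyamoto [Mi] for one intertwining operator, and Huang [H2] for several. Arakawa and Kawasetsu [AK] treated ordinary characters of quasi-lisse algebras.

For $n=1$, $W_1=V$, $g=1$ and integer charges, Arakawa, van Ekeren and Li [AEL] obtain domains of the same shape as ours. They use a finiteness condition that, like (F), discards charged vectors, together with a rationality condition. They also prove Jacobi invariance, which we do not consider. Gui [G] and Gui–Zhang [GZ] prove convergence of sewing in the $C_2$-cofinite case, using sheaves of conformal blocks.

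Besides the correction, we make two simplifications.

1. The proofs in [H2] and [Li] move the insertion point by analytic continuation. They therefore assume genus-zero convergence, associativity and commutativity of intertwining operators. We get the identity at every insertion point, for all types at once, by solving a cyclic linear system (§3). The duality assumption disappears.
2. One inequality proves convergence in all variables on all of $\Omega$ (§5). It replaces both genus-zero convergence and the theory of regular singular points.

Moving a mode around the trace is Zhu's idea; see [DLM, MTZ] for twisted versions. The reduction and Noetherian argument in §4 follow [Z, H2, AK, Li]. First-order systems in all sewing parameters appear in [G, GZ], and the method of majorants is classical.

## 2. The coefficients

Fix a type $(\rho,\lambda,\nu)$ and put $v=\nu-\lambda s$. For $k\in\rho+\mathbb Z$ set
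$$\mu_k=\mathbf e(v+k\tau),\qquad \kappa_k^+=\frac1{1-\mu_k},\qquad \kappa_k^-=\frac{\mu_k}{1-\mu_k}.$$
For the neutral type and $k=0$, put $\kappa_0^\pm=\pm\frac12$ instead. In all cases $\kappa_k^+-\kappa_k^-=1$. For $|\operatorname{Im}\xi|<\operatorname{Im}\tau$ define
$$P(\xi)=-2\pi\mathrm i\Big(\chi(\xi)+\sum_{k\ge0}\kappa_k^-\mathbf e(k\xi)+\sum_{k<0}\kappa_k^+\mathbf e(k\xi)\Big),\qquad \chi(\xi)=\frac{\mathbf e(\rho\xi)}{1-\mathbf e(\xi)}.\tag{4}$$
Write $P(\xi)=\xi^{-1}+\sum_{m\ge1}p_m\xi^{m-1}$. Expanding $\chi$ as a geometric series gives
$$P(\xi)=-2\pi\mathrm i\sum_k\kappa_k^\pm\mathbf e(k\xi)\qquad\text{for }0<\pm\operatorname{Im}\xi<\operatorname{Im}\tau.\tag{5}$$

For the neutral type, (4) is the classical Fourier series of
$$E=\vartheta'/\vartheta=\xi^{-1}-\sum_{m\ge1}G_{2m}\xi^{2m-1},$$
where $\vartheta$ is the odd Jacobi theta function. Recall that $E(\xi+1)=E(\xi)$ and $E(\xi+\tau)=E(\xi)-2\pi\mathrm i$.

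For the other types, $P$ and $-p_m$ are Li's $P_1$ and $G_m$ with multipliers $(\theta,\phi)=(\mathbf e(-v),\mathbf e(\rho))$. By (5),
$$P(\xi+1)=\mathbf e(\rho)P(\xi),\qquad P(\xi+\tau)=\mathbf e(-v)P(\xi).$$
So $P$ is holomorphic except where $\xi\in\mathbb Z+\mathbb Z\tau$ or some $\mu_k=1$. Hence every element of $A$ is holomorphic on $\mathcal X$.

The next lemma is a standard kind of fact about quasi-Jacobi forms (compare [Lib]).

**Lemma 1.** *The algebras $A^0$ and $A$ are finitely generated. The derivations $\partial_{z_j}$ and $\partial_s$ map $A_d$ to $A_{d+1}$, and $\partial_\tau$ maps $A_d$ to $A_{d+2}$.*

*Proof.* We have the classical identities
$$E'=-\wp-G_2,\qquad \wp''=6\wp^2-30G_4,\qquad 2\pi\mathrm i\,\partial_\tau E=\tfrac12E''+EE',\tag{6}$$
the last being the heat equation for $\vartheta$. Also $G_{2m}\in\mathbb C[G_4,G_6]$ for $m\geq2$. For a non-neutral type, treating $v$ as an independent variable, we have
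$$2\pi\mathrm i\,\partial_\tau P=\partial_vP',\qquad \partial_vP=P'+(E-p_1)P,\qquad P''=2p_1P'+2(\wp-p_2)P.\tag{7}$$
The first identity holds termwise in (5). In each of the others, the difference of the two sides is regular at $\xi=0$ and has the multipliers of $P$. It is therefore entire, and its $k$th Fourier coefficient is killed by $1-\mu_k$. So it vanishes.

The claims about derivations follow from (6), (7), their $\xi$-derivatives and their Laurent coefficients. For $m\ge4$, the coefficient of $\xi^{m-3}$ in the last identity expresses $m(m-3)p_m$ through $p_1,\dots,p_{m-1},G_4,G_6$. So among the $p_m$ only $p_1,p_2,p_3$ are needed as generators. ∎

**Formal series.** Put $t_i=\mathbf e(z_{i+1}-z_i)$, where $z_{n+1}=z_1+\tau$, so that $q=t_1\cdots t_n$. Let $\mathcal S$ be the space of formal sums
$$\sum f_{\alpha\beta}t^\alpha y^\beta\qquad(\alpha\in\mathbb C^n,\ \beta\in\mathbb R)$$
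in which the $\operatorname{Re}\alpha_i$ are bounded below and, for each $\alpha$, $\beta$ is bounded below.

The operator $X_i(w_i)$ depends on $z_i$ through conjugation by $\mathbf e(z_iL_0)$. So a monomial of $F(w)$ fixes a weight in each $\tilde W_i$ and a charge in $\tilde W_n$, and its coefficient is a finite-dimensional trace. Thus $F(w)\in\mathcal S$.

Let $\Gamma$ be the monoid generated by the monomials
$$t_i^{1/N},\qquad y^{|\lambda|},\qquad t_i^{1/N}y^{-|\lambda|}\qquad(\lambda\in\Lambda).$$
Define $d(t^\alpha y^\beta)=\ell\sum_i\alpha_i+\beta$, with $\ell$ so large that $d>0$ on these generators. Only finitely many elements of $\Gamma$ have $d$ below a given bound, so $\mathcal S$ is a $\mathbb C[[\Gamma]]$-module.

Expand each $\kappa_k^\pm$ in (4) and (5) as a geometric series. This expands every element of $A$ into a series in $\mathbb C[[\Gamma]]$ that converges absolutely on $\Omega$. Such expansions are unique, so $A$ acts on $\mathcal S$ compatibly with derivatives. Unless $\mu_k$ is identically $1$, the element $1-\mu_k$ is a monomial times a unit of $\mathbb C[[\Gamma]]$. It is therefore invertible on $\mathcal S$.

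## 3. The Ward identity

We use two standard formulas [H2, §1]. The first is the change of coordinates on an untwisted module, which follows from the Virasoro commutation relations:
$$Y\big(\mathcal U(\mathbf e(x))u,\mathbf e(x)-\mathbf e(z)\big)\,\mathcal U(\mathbf e(z))=\mathcal U(\mathbf e(z))\,Y(u,x-z).\tag{8}$$
The second is $\mathcal U(1)\omega=(2\pi\mathrm i)^2(\omega-\frac c{24}\mathbf 1)$.

For $u$ of type $(\rho,\lambda,\nu)$, define modes on the twisted modules by
$$Y\big(\mathcal U(\mathbf e(x))u,\mathbf e(x)\big)=2\pi\mathrm i\sum_{k\in\rho+\mathbb Z}u_k\,\mathbf e(-kx).$$
Then $u_k$ lowers weight by $k$ and raises charge by $\lambda$. Moreover $h_0=h_{(0)}$ and $\omega_0=2\pi\mathrm i(L_0-\frac c{24})$.

Let $f(x)$ be $\mathbf e(kx)$ or $\chi(x-z_i)$. Let $\sum f_k^\infty\mathbf e(kx)$ and $\sum f_k^0\mathbf e(kx)$ be its expansions for large and for small $\eta=\mathbf e(x)$. Apply the Jacobi identity for $\mathcal Y_i$ to $\mathcal U(\eta)u$ and $\mathcal U(\mathbf e(z_i))w_i$, taking residues against the form $f\,d\eta/(2\pi\mathrm i\eta)=f\,dx$. By (8), the result is
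$$\sum_kf_k^\infty u_kX_i(w_i)-(-1)^{|u||w_i|}\sum_kf_k^0X_i(w_i)u_k=X_i\big(\operatorname{Res}_{x=z_i}f(x)Y(u,x-z_i)w_i\big).\tag{9}$$
Between two fixed weight spaces these sums are finite.

Taking $u=\omega$ and $f=1$ gives $\partial_{z_i}X_i(w_i)=X_i(L_{-1}w_i)$. The same formula for the module vertex operator gives $(L_{-1}u)_0=0$ for neutral $u$.

For any meromorphic $f$, let $u^{(i)}[f]$ be $\operatorname{Res}_{x=z_i}f(x)Y(u,x-z_i)$ acting on the $i$th factor of $W$, and put $u[f]=\sum_iu^{(i)}[f]$. For example,
$$u[P(x-z_j)]=u^{(j)}_{(-1)}+\sum_{m\ge0}\Big(p_{m+1}u^{(j)}_{(m)}+\sum_{i\ne j}\frac{P^{(m)}(z_{ij})}{m!}u^{(i)}_{(m)}\Big).\tag{10}$$
We extend $F$ linearly over such coefficients.

**Lemma 2.** *Let $1\le j\le n$. If $u$ has type in $\Sigma$ and $P$ is the corresponding function, then*
$$F(u[P(x-z_j)]w)=0.$$
*If $u$ is neutral, then*
$$F(u[1]w)=0,\qquad F(u[E(x-z_j)]w)=2\pi\mathrm i\operatorname{tr}u_0X_1(w_1)\cdots X_n(w_n)K.$$

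*Proof.* Put $\xi=x-z_j$. For $0\le i\le n$ and $k\in\rho+\mathbb Z$, define elements of $\mathcal S$ by
$$\Theta_i(k)=(-1)^{|u|(|w_1|+\dots+|w_i|)}\,\mathbf e(-kz_j)\operatorname{tr}X_1\cdots X_i\,u_k\,X_{i+1}\cdots X_nK.$$
Put $\Delta_i(k)=F(u^{(i)}[\mathbf e(k\xi)]w)$. Then
$$\Theta_{i-1}(k)-\Theta_i(k)=\Delta_i(k),\qquad \Theta_n(k)=\mu_k\Theta_0(k).\tag{11}$$
The first equation is (9). The second follows from cyclicity of the trace and $Ku_k=y^\lambda q^{-k}u_kK$. The sign $\mathbf e(\nu)$ arises because the traces vanish unless $|u|=|w|$.

The cyclic system (11) has the solution
$$\Theta_l(k)=\kappa_k^-\sum_{i\le l}\Delta_i(k)+\kappa_k^+\sum_{i>l}\Delta_i(k).\tag{12}$$
The one exception is when $u$ is neutral and $k=0$. Then (11) gives $F(u[1]w)=\sum_i\Delta_i(0)=0$, and (12) holds with $\Theta_0(0)$ added on the right.

Next, (9) with $i=j$ and $f=\chi(\xi)$ gives
$$F(u^{(j)}[\chi(\xi)]w)+\sum_{k<0}\Theta_{j-1}(k)+\sum_{k\ge0}\Theta_j(k)=0.$$
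Substitute (12) and collect the terms with a given $i$. This is legitimate in $\mathcal S$. Indeed, $\Delta_i(k)$ is $\mathbf e(kz_{ij})$ times a linear combination of finitely many fixed series. So the lowest total $t$-degree of each term tends to infinity with $|k|$.

The function inserted at $z_i$ is then
$$\sum_k\kappa_k^-\mathbf e(k\xi)\quad\text{if }i<j,\qquad\qquad \sum_k\kappa_k^+\mathbf e(k\xi)\quad\text{if }i>j,$$
and the bracket in (4) if $i=j$. By (4) and (5), each of these is $-P(\xi)/2\pi\mathrm i$. Hence $F(u[P(\xi)]w)$ equals $2\pi\mathrm i\,\Theta_0(0)$ if $u$ is neutral, and $0$ otherwise. ∎

The derivative property and the cases $u=h$ and $u=\omega$ give
$$\begin{aligned}\partial_{z_j}F(w)&=F(L_{-1}^{(j)}w),\\ \partial_sF(w)&=F(h[E(x-z_j)]w),\\ 2\pi\mathrm i\,\partial_\tau F(w)&=F(\omega[E(x-z_j)]w).\end{aligned}\tag{13}$$

## 4. The differential equations

By Lemma 2, $F(u[f]w)=0$ in each of the following cases.

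| $u$ | $f$ | top-weight term of $u[f]$ |
|---|---|---|
| non-neutral | $P(x-z_j)$ | $u^{(j)}_{(-1)}$ |
| neutral | $1$ | $\sum_iu^{(i)}_{(0)}$ |
| neutral | $E(x-z_j)-E(x-z_l)+E(z_{jl})$ | $u^{(j)}_{(-1)}-u^{(l)}_{(-1)}$ |
| neutral | $\wp(x-z_j)$ | $u^{(j)}_{(-2)}$ |

The last row uses $(L_{-1}u)[E]=u[\wp+G_2]$ and $(L_{-1}u)_0=0$. As in (10), every other term of $u[f]$ lies some integer $d\ge1$ below the top weight and has its coefficient in $A_d$.

Let $C\subset W$ be the span of the images of the operators in the last column, for $u$ of all types. Since $u_{(-2)}=(L_{-1}u)_{(-1)}$, the space $W/C$ is the quotient in (F). Choose finitely many homogeneous vectors $w^a$ that span it, and let $\mathbf F$ be the column vector with entries $F(w^a)$.

A homogeneous $w$ is a combination of the $w^a$ and of top-weight terms, all of the same weight. Inside $F$, the top-weight terms can be replaced by terms whose weight is lower by at least $1$. Weights are bounded below, so induction gives
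$$F(w)=\sum_ar_aF(w^a),\qquad r_a\in A_{\operatorname{wt}w-\operatorname{wt}w^a}.\tag{14}$$

Each such reduction uses finitely many types. Fix $\Sigma$ large enough to reduce the given $w$ and the finitely many vectors that occur when (13) is applied to the $w^a$. We obtain a first-order system
$$\partial\mathbf F=\mathbf A_\partial\mathbf F\qquad(\partial=\partial_{z_1},\dots,\partial_{z_n},\partial_s,\partial_\tau).\tag{15}$$
The $(a,b)$ entry of $\mathbf A_\partial$ lies in $A_{\operatorname{wt}w^a-\operatorname{wt}w^b+\varepsilon}$, where $\varepsilon=2$ for $\partial_\tau$ and $\varepsilon=1$ otherwise.

**Proof of Theorem A(a).** Let $D_k$ be $\partial_{z_j}^k$, $\mathcal O_j^{[k]}$ or $(y\partial_y)^k$, and let $\varepsilon=1,2,1$ respectively. By (14), (15) and Lemma 1,
$$D_kF(w)=\mathbf r_k\mathbf F,$$
where $\mathbf r_k$ is a row vector whose $a$th entry lies in $A_{\operatorname{wt}w+k\varepsilon-\operatorname{wt}w^a}$.

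The $\mathbf r_k$ are homogeneous elements of a free module of finite rank over the Noetherian graded ring $\bigoplus_dA_d$. So for all large $m$,
$$\mathbf r_m\in\sum_{p=1}^mA_{p\varepsilon}\,\mathbf r_{m-p}.$$
This gives (1)–(3) with coefficients in $A$.

It remains to remove $G_2$ and $E$ from (1) and (2); part (b) does not use this step. Put
$$Z_{ijl}=E(z_{ij})+E(z_{jl})+E(z_{li}),\qquad B=A^0[Z_{ijl}],$$
with the convention $E(z_{jj})=0$. For distinct indices, the classical addition formula reads $Z_{ijl}^2=\wp(z_{ij})+\wp(z_{jl})+\wp(z_{li})$. So $B$ is a finite $A^0$-module, and it suffices to show that the entries of $\mathbf r_k$ can be taken in $B$.

The Laurent coefficients of the functions in the table lie in $B$, so (14) holds over $B$. In $\mathcal O_j(\operatorname{wt}w)F(w)$, the terms of (13) that contain $G_2$ or $E(z_{ij})$ cancel. The $\partial_{z_j}$ preserve $B$ by (6) and (7). By the Leibniz rule, we need only check that $\mathcal O_j(d)$ maps each generator of $B$ of weight $d$ into $B_{d+2}$.

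Put $\mathcal D_d=2\pi\mathrm i\,\partial_\tau+dG_2-E\,\partial_\xi$ (compare [SYZ, §2]). Then
$$\mathcal O_j(d)\,\varphi(z_{il})=(\mathcal D_d\varphi)(z_{il})+Z_{ilj}\,\varphi'(z_{il}).$$
From (6) and (7),
$$\mathcal D_1P=P''-p_1P'-\wp P,\qquad \mathcal D_2\wp=2\wp^2-20G_4,\qquad \mathcal D_{d+1}\varphi'=(\mathcal D_d\varphi)'-\wp\varphi'.$$
These identities settle $P,P',\wp,\wp'$, and their Laurent coefficients settle $p_m,G_4,G_6$. For $Z_{abc}$, use $\mathcal D_1E=G_2E-\frac12\wp'$. The terms containing $G_2$ cancel because $Z_{abj}+Z_{bcj}+Z_{caj}=Z_{abc}$. ∎

## 5. Convergence

**Lemma 3.** *Let $\mathbf f$ be a finite column vector with entries in $\mathcal S$. Suppose that for each $D\in\{t_1\partial_{t_1},\dots,t_n\partial_{t_n},y\partial_y\}$ we have $D\mathbf f=\mathbf A_D\mathbf f$, with $\mathbf A_D$ a matrix over $\mathbb C[[\Gamma]]$. Then $\mathbf f$ converges absolutely at every point where all the $\mathbf A_D$ do.*

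*Proof.* Write $\mathbf f=\sum_{\mathfrak m}f_{\mathfrak m}\mathfrak m$, a sum over monomials. Call $\mathfrak m$ *exceptional* if each of its exponents is an eigenvalue of the constant term of the corresponding $\mathbf A_D$. There are finitely many exceptional monomials.

If $f_{\mathfrak m}\ne0$ and $\mathfrak m$ is not exceptional, one of the equations forces $f_{\mathfrak m/\gamma}\neq0$ for some $\gamma\in\Gamma\setminus\{1\}$. By the definition of $\mathcal S$, this descent stops: the $t$-exponents can drop only finitely often, and after that the same holds for the $y$-exponent. So the support of $\mathbf f$ lies in finitely many translates of $\Gamma$. In particular, for each $R$ it contains only finitely many $\mathfrak m$ with $\operatorname{Re}d(\mathfrak m)\le R$.

The equation for $\ell\sum_it_i\partial_{t_i}+y\partial_y$ has the form
$$d(\mathfrak m)f_{\mathfrak m}=\sum_{\gamma\in\Gamma}\mathbf A_\gamma f_{\mathfrak m/\gamma}.$$
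At the given point put $a=\sum_\gamma\|\mathbf A_\gamma\|\,|\gamma|<\infty$ and $\phi_{\mathfrak m}=\|f_{\mathfrak m}\|\,|\mathfrak m|$. Since $d\ge0$ on $\Gamma$, the triangle inequality gives
$$\sum_{\operatorname{Re}d(\mathfrak m)\le R}|d(\mathfrak m)|\,\phi_{\mathfrak m}\ \le\ a\sum_{\operatorname{Re}d(\mathfrak m)\le R}\phi_{\mathfrak m}.$$
Rearranging these finite sums and letting $R\to\infty$, we get
$$\sum_{|d(\mathfrak m)|\ge a+1}\phi_{\mathfrak m}\ \le\ a\sum_{|d(\mathfrak m)|<a+1}\phi_{\mathfrak m}.$$
The right side is a finite sum. ∎

**Proof of Theorem A(b).** On $\mathcal S$ we have
$$2\pi\mathrm i\,t_i\partial_{t_i}=\partial_\tau+\sum_{j>i}\partial_{z_j},\qquad 2\pi\mathrm i\,y\partial_y=\partial_s.$$
So Lemma 3 applies to (15), and $\mathbf F$ converges absolutely on $\Omega$. The convergence is locally uniform, because each $|\mathfrak m|$ is a convex function of $(z,\tau,s)$. Thus $\mathbf F$ is a holomorphic solution of (15) on $\Omega$.

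The coefficients of (15) are holomorphic on $\mathcal X$. A germ of a solution at the centre of a ball in $\mathcal X$ extends to the whole ball: solve the linear equation along rays and apply the identity theorem. Hence $\mathbf F$ continues along every path in $\mathcal X$. By (14), both conclusions pass to $F(w)$. ∎

## 6. The quasi-lisse case

Recall that $V$ is *quasi-lisse* if it is finitely strongly generated and $X=\operatorname{Spec}(R_V)_{\bar0}$ has finitely many symplectic leaves. We use the theorem of Etingof and Schedler [ES, Theorem 1.1 and its extension there to schemes]: if an affine Poisson scheme $Y$ of finite type has finitely many symplectic leaves, then $Q/\{\mathcal O(Y),Q\}$ is finite-dimensional for every finitely generated Poisson module $Q$.

**Proposition 4.** *If $V$ is quasi-lisse and each $R_{W_i}$ is finitely generated over $R_V$, then (F) holds for all $g$ and $h$.*

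*Proof.* Types, with $\rho$ and $\nu$ read modulo $1$, add under all products $u_{(m)}u'$. So they grade $R_V$ by a finitely generated abelian group. The dual diagonalizable group $G$ acts on $X$ by Poisson automorphisms. By the Leibniz rules, brackets with neutral elements make the fixed scheme $X^G$ a Poisson scheme, and make $M/V^\times M$ a finitely generated Poisson module over it.

Let $L$ be a leaf of $X$ containing a fixed point $x$. Then $L$ is $G$-stable. Since $G$ is reductive, $L^G$ is smooth with tangent space $(T_xL)^G$. The Hamiltonian map $\mathcal O(X)\to T_xL$ is equivariant and surjective, so it is surjective on invariants. Therefore the finitely many components of the sets $L^G$ are the leaves of $X^G$. Now apply [ES]. ∎

Take $n=1$, $W_1=V$, $h=0$, $w=\mathbf 1$ and the supertrace. Then (2) is Li's twisted modular differential equation for the supercharacter of an ordinary $g$-twisted module.

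Condition (F) also holds for highest weight modules over $L_k(\mathfrak{sl}_2)$ at admissible level, with $g=1$ and $h$ the standard Cartan element. Indeed, $R_V/(e,f)$ is finite-dimensional because $X$ lies in the nilpotent cone. The module $M$ is generated by the tensor product of the top spaces, whose charge-zero part is finite-dimensional. Li also considers mixtures of such modules with their contragredients. For these (F) can fail, and we make no claim.

## 7. Both corrections are needed

**The domain.** Let $V=W_1=\tilde W_1=L_{-4/3}(\mathfrak{sl}_2)$, with $n=1$, $g=1$ and $h$ the standard Cartan element. This algebra is quasi-lisse [AK], so (H) and (F) both hold. By Kac and Wakimoto [KW],
$$F(\mathbf 1)=\frac{\vartheta(2s,3\tau)}{\vartheta(2s,\tau)}.$$
This has a pole at $s=\tau/2$, where $0<|y|<1$. So neither convergence nor continuation holds on the printed domains.

**The hypothesis.** Let $\mathcal B$ be the $\beta\gamma$ system, with $\operatorname{wt}\beta=1$ and $\operatorname{wt}\gamma=0$. Let $J$ be the current giving $\beta$ and $\gamma$ the charges $-1$ and $1$. It satisfies $L_1J=\pm\mathbf 1$.

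Let $H$ be the Heisenberg vertex algebra generated by $b$, with $b_{(1)}b=\mathbf 1$ and conformal vector $\frac12b_{(-1)}b+\epsilon\,b_{(-2)}\mathbf 1$. Then $L_1b=-2\epsilon\mathbf 1$. Choose $\epsilon=\pm\frac12$ so that $h=J+b$ is primary.

Let $\mathcal B_{\le0}$ be the subalgebra of nonpositive charge, and let $\pi_m$ be the Fock module on which $b_{(0)}=m$. Take $n=1$, $g=1$ and
$$V=\mathcal B_{\le0}\otimes H,\qquad W_1=\mathcal B\otimes H,\qquad \tilde W_1=\mathcal B\otimes\bigoplus_{m\ge0}\pi_m^{\oplus2^{m^3}}.$$
Let $\mathcal Y_1$ be the vertex operator of $\tilde W_1$ as a $\mathcal B\otimes H$-module.

Here $V$ is a $\mathbb Z$-graded vertex operator algebra of CFT type. All the standing assumptions of §1 hold. Duality holds too, since every operator involved is a vertex operator of $\mathcal B\otimes H$. The operator $\beta_{(0)}=\pm\partial/\partial\gamma_{(-1)}$ is surjective on $W_1$, so the quotient in (H) is zero.

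However, $F(\mathbf 1)$ is the character of $\tilde W_1$. Its coefficient of $y^mq^{m^2/2-\epsilon m-c/24}$ is at least $2^{m^3}$. So **it diverges at every point**.

Nor can it satisfy both (2) and (3). If it did, the series $\partial_\tau^a\partial_s^bF(\mathbf 1)$ with $a,b$ less than the order would satisfy a first-order system over $A$ for some finite $\Sigma$. Lemma 3 would then give convergence on $\Omega$. Li allows the $c_p$ to be polynomials in $z_1$, but this does not help, since we may set $z_1=0$.

The faulty step in [Li, §5.1] is the claim that $F(u[1]w)=0$ for every $g$-fixed $u$. For $\rho=0$, (11) shows that the true value is $(1-\mu_0)\Theta_0(0)$.

## 8. Genus zero

The same method proves Li's Theorem 1.1 under its printed finiteness condition. The bookkeeping of pole orders below is Huang's [H1]. As before, modules are graded with weights bounded below, and Koszul signs are understood.

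**Theorem B.** *Let $V$ be self-dual, of CFT type and generated by $\mathfrak g=V_{(1)}$. Let $M=R_{W_0}\otimes_{R_V}\dots\otimes_{R_V}R_{W_3}$, and suppose $\dim M/\{R_V,M\}<\infty$. For homogeneous $w_i\in W_i$ and composable intertwining operators, the series*
$$\langle w_0,\mathcal Y_1(w_1,z_1)\mathcal Y_2(w_2,z_2)w_3\rangle,$$
$$\langle w_0,\mathcal Y_4(\mathcal Y_3(w_1,z_{12})w_2,z_2)w_3\rangle,$$
$$\langle w_0,\mathcal Y_5(w_2,z_2)\mathcal Y_6(w_1,z_1)w_3\rangle$$
*converge absolutely for $|z_1|>|z_2|>0$, $|z_2|>|z_{12}|>0$ and $|z_2|>|z_1|>0$ respectively. They extend to multivalued analytic functions on $z_1z_2z_{12}\ne0$. In each variable they satisfy a common Fuchsian equation over $\mathbb C[z_1^{\pm1},z_2^{\pm1},z_{12}^{-1}]$.*

*Proof.* Let $F(w)$ be any of the three series, and put $z_3=0$. It is homogeneous of degree $\deg w=\operatorname{wt}w_0-\sum_{i\ge1}\operatorname{wt}w_i$.

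Self-duality gives $L_1\mathfrak g=0$ [L], so the adjoint of $u_{(m)}$ is $-u_{(-m)}$ for $u\in\mathfrak g$. Let $f$ be $1$, $x^k$ or $(x-z_i)^{-k}$, with $k\geq1$. Let $f_{j,m}$ be its Laurent coefficients in $x-z_j$ for $j\ge1$, and in $1/x$ for $j=0$. The Jacobi identities for the two intertwining operators give
$$\sum_{j=0}^3\sum_mf_{j,m}\,F(u^{(j)}_{(m)}w)=0.\tag{16}$$
The top-weight terms are $\sum_ju_{(0)}^{(j)}w$, $u^{(0)}_{(-k)}w$ and $u^{(i)}_{(-k)}w$ respectively. Let $C$ be their span in $W=W_0\otimes\dots\otimes W_3$.

By the PBW theorem, every field of $V$ is a normally ordered polynomial in the currents and their derivatives. So every weight-raising mode maps $W_i$ into $\sum_{k\ge1}\mathfrak g_{(-k)}W_i$. This includes $u_{(0)}$ when $\operatorname{wt}u>1$. Hence $W/C$ is a quotient of $M/\{R_V,M\}$, and finitely many tensors $w^a$ of homogeneous vectors span it.

As in §4, induction on weight gives $F(w)=\sum_ar_aF(w^a)$. Here $r_a\in\mathbb C[z_1^{\pm1},z_2^{\pm1},z_{12}^{-1}]$ is homogeneous of degree $\deg w-\deg w^a$, and it is the same for all three series.

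For $1\le i<j\le3$ put $d_{ij}(w)=\operatorname{wt}w_i+\operatorname{wt}w_j$. No step of the induction raises $d_{ij}$, and a factor $z_{ij}^{-p}$ occurs in (16) only where $d_{ij}$ drops by $p$. Therefore
$$z_{ij}^{\,d_{ij}(w)-d_{ij}(w^a)}\,r_a\quad\text{has no pole along }z_{ij}=0.\tag{17}$$

For the three series take $(i,j)=(2,3),(1,2),(1,3)$ respectively, and put $t=z_{ij}$. By homogeneity, set the large variable equal to $1$. By (17) and the $L_{-1}$-derivative property, the vector $\mathbf f=(t^{d_{ij}(w^a)}F(w^a))_a$ satisfies $t\partial_t\mathbf f=\mathbf A(t)\mathbf f$, with $\mathbf A$ holomorphic for $|t|<1$. Lemma 3, with one variable, gives convergence. Continuation follows as in §5.

Finally, write $\partial_{z_1}^kF(w)=\mathbf r_k\mathbf F$ by reducing $(L^{(1)}_{-1})^kw$. By (17), there is a fixed integer $k_0$ such that each $(z_1z_2z_{12})^{k_0}(z_1z_{12})^k\mathbf r_k$ is a vector of homogeneous polynomials. Their degrees increase by one with $k$. Hilbert's basis theorem now gives
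$$\partial_{z_1}^mF+\sum_{p=1}^m\frac{\alpha_p(z_1,z_2)}{(z_1z_{12})^p}\,\partial_{z_1}^{m-p}F=0,$$
with $\alpha_p$ a homogeneous polynomial of degree $p$. This equation is Fuchsian at $z_1=0,z_2,\infty$. The same argument applies to $z_2$. ∎
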